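\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Ev}{\mathcal{E}}

\title{The $h$-vector of a $2$-paving matroid is a pure O-sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1977 that matroid $h$-vectors are pure O-sequences. Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores proved this for paving matroids, in which no circuit is smaller than the rank $r$. We prove it for all $2$-paving matroids, in which circuits of size $r-1$ are also allowed. There is no restriction on the rank, the size or the representability of the matroid.
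\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a Cohen--Macaulay complex, so its \newword{$h$-vector} counts the monomials of some order ideal by degree. Stanley asked for an order ideal whose maximal monomials all have the same degree.

\begin{conjecture}[\cite{Stanley}]\label{con:stanley}
Every matroid has a pure O-sequence as its $h$-vector.
\end{conjecture}

The conjecture has been confirmed one class at a time. Among the known cases are cographic matroids (Merino \cite{Merino}), lattice path matroids (Schweig \cite{Schweig}), cotransversal matroids (Oh \cite{Oh13}), paving matroids (Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores \cite{MNRV}), matroids of rank at most $3$ (H\`a, Stokes and Zanello \cite{HSZ}), of corank $2$ (De Loera, Kemper and Klee \cite{DKK}) and of rank $4$ (Klee and Samper \cite{KS}). More recent ones are matroids with a cycle system (Corry, Dochtermann, McClain, Perkinson and Yi \cite{CDMPY}) or a fibre system (Oh \cite{Oh26}). A fuller list appears in \cite{Oh26}.

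Following Rajpal \cite{Rajpal}, call a matroid of rank $r$ \newword{$k$-paving} if every circuit has more than $r-k$ elements. The $1$-paving matroids are the paving matroids. This paper treats the next class. It is closed under minors, and it contains $M(K_{3,3})$, $R_{10}$, and the matroid of a parity check matrix of any linear code whose minimum distance is within two of the Singleton bound.

\begin{theorem}\label{thm:main}
The $h$-vector of every $2$-paving matroid is a pure O-sequence.
\end{theorem}

The closest earlier work is \cite{MNRV}. For a paving matroid, the order ideal must contain every monomial of degree less than $r$. So the only question is whether $h_r$ is large enough to cover them, and an inequality of Brown and Colbourn \cite{BC} shows that it is. We borrow this use of their inequality. For a $2$-paving matroid one must also discard some monomials of degree $r-1$, and two demands then compete. The discarded monomials should be close together, so that enough monomials of degree $r$ remain available. They should also be spread out, so that few monomials of degree $r$ are needed. We meet both demands with a parity condition on two variables and a companion to the Brown--Colbourn inequality (Lemma~\ref{lem:room}). For rank at most $4$ and corank at most $2$ we rely on \cite{HSZ,KS,DKK}. The case $k\ge3$ is not settled here.

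\section{Preliminaries}

Our matroid terminology follows \cite{Oxley}. The letter $M$ denotes a matroid of rank $r$ on a set $E$ of $n$ elements. Its dual is $N=M^*$, which has rank $d=n-r$. The \newword{nullity} of a set is its size minus its rank.

\subsection{Order ideals and shadows}

An \newword{order ideal} is a finite set of monomials closed under taking divisors. It is \newword{pure} if its maximal members have a common degree. A \newword{pure O-sequence} lists the number of monomials of each degree in a pure order ideal. We ignore trailing zeros.

Let $s_k(d)=\binom{d+k-1}{k}$ be the number of monomials of degree $k$ in $d$ variables. If $A$ is a set of monomials of one degree, its \newword{shadow} $\nabla A$ consists of the products of a member of $A$ with a variable. A \newword{lex segment} of $A$ consists of its first few members in decreasing lexicographic order, where $x_1>x_2>\cdots$. Macaulay's theorem \cite{Macaulay} states that among all sets of $q$ monomials of degree $e$, the $q$ lexicographically largest ones have the smallest shadow. We need the following standard consequence.

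\begin{lemma}\label{lem:macaulay}
Let $D\ge2$, and let each of $A_1,\dots,A_m$ be a set of monomials of one degree in $x_1,\dots,x_D$. If $q=\sum_i|A_i|\le s_e(D)$, then some set $A$ of $q$ monomials of degree $e$ has $|\nabla A|\le\sum_i|\nabla A_i|$.
\end{lemma}

\begin{proof}
Let $L$ exceed all the degrees involved. Multiply $A_i$ by $x_1^{iL}$ and by a power of $x_2$, so that all the sets reach a common degree $e'\ge e$. They are now disjoint, and the shadow of their union has size at most $\sum_i|\nabla A_i|$. By Macaulay's theorem, the $q$ largest monomials of degree $e'$ satisfy the same bound. These form the set $x_1^{e'-e}A$, where $A$ consists of the $q$ largest monomials of degree $e$.
\end{proof}

\subsection{The $h$-vector}

The $h$-vector $(h_0,\dots,h_r)$ of $M$ is defined by
\[
h_M(t)=\sum_{k=0}^r h_kt^k=\sum_{I\text{ independent}}t^{|I|}(1-t)^{r-|I|}.
\]
For the uniform matroid we have $h_k=s_k(d)$. It is convenient to record the same data on the dual side, by the polynomial
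\[
Q_N(u)=\sum_{X\text{ spanning in }N}(u-2)^{|X|-d}=\sum_{k=0}^rh_k(u-1)^{r-k}.
\]
Its two lowest coefficients are
\[
Q_N(0)=h_r-h_{r-1}+h_{r-2}-\cdots,\qquad Q_N'(0)=h_{r-1}-2h_{r-2}+3h_{r-3}-\cdots.
\]
Let $G$ be a flat of $N$. Sorting the spanning sets $X$ by the closure $Y$ of $X\cap G$ gives
\begin{equation}\label{eq:conv}
Q_N=\sum_Y Q_{N|Y}\,Q_{N_Y},\qquad N_Y=(N/Y)|(E\setminus G).
\end{equation}
Here $Y$ runs over the flats contained in $G$ for which $Y\cup(E\setminus G)$ spans $N$. Each $N_Y$ is loopless, and its rank is $d$ minus the rank of $Y$.

The first inequality below is due to Brown and Colbourn \cite{BC}, and the second is classical.

\begin{lemma}\label{lem:bc}
If $N$ is loopless, then $Q_N(0)\ge0$ and $h_r=Q_N(1)>0$.
\end{lemma}

\begin{proof}
The empty matroid has $Q_N=1$. Otherwise apply \eqref{eq:conv} to a parallel class $G$. The polynomial $Q_{N|G}=1+(u-1)+\dots+(u-1)^{|G|-1}$ is nonnegative at $0$ and positive at $1$, so both claims follow by induction.
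\end{proof}

\subsection{$2$-paving matroids}

The matroid $M$ is $2$-paving exactly when every set of at least $d+2$ elements spans $N$. Equivalently,
\begin{equation}\label{eq:nullity}
\text{every nonspanning set of $N$ has nullity at most $2$.}
\end{equation}
This condition passes to minors. It also shows that if $G$ is a proper flat of $N$ of nullity $2$, then every nonspanning set of $N/G$ is independent, so $N/G$ is uniform.

Suppose that $M$ is $2$-paving, with $a$ dependent sets of size $r-1$ and $a+b$ dependent sets of size $r$. Then $h_M(t)$ is obtained from the $h$-polynomial of the uniform matroid by subtracting $at^{r-1}(1-t)+(a+b)t^r$. Hence
\begin{equation}\label{eq:h}
h_k=s_k(d)\quad(k\le r-2),\qquad h_{r-1}=s_{r-1}(d)-a,\qquad h_r=s_r(d)-b.
\end{equation}
Let $F_1,\dots,F_m$ be the dependent flats of $M$ of rank $r-2$, and let $\nu_1\ge\dots\ge\nu_m\ge1$ be their nullities. Put
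\[
a_i=s_{r-1}(\nu_i),\qquad c_i=s_r(\nu_i)+(d-2-\nu_i)a_i.
\]
We call $M$ \newword{reduced} if $N$ is loopless and its parallel classes have at most two elements.

\begin{lemma}\label{lem:flats}
Let $M$ be a reduced $2$-paving matroid of rank at least $3$.
\begin{enumerate}
\item We have $a=\sum_ia_i$ and $b\ge 2a+\sum_ic_i$.
\item We have $\nu_i\le d-2$ for every $i$.
\item If $i\ne j$, then $\nu_i+\nu_j\le d$. When equality holds, $E\setminus F_i$ and $E\setminus F_j$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $r-2$ elements are independent, so $|F_i\cap F_j|\le r-3$ for $i\ne j$. Each dependent set of size $r-1$ lies in exactly one $F_i$, and $\binom{|F_i|}{r-1}=a_i$. Thus $a=\sum_ia_i$.

An $r$-set with at least $r-1$ elements in $F_i$ is dependent, and it cannot also have $r-1$ elements in another $F_j$. Since $|E\setminus F_i|=d+2-\nu_i$, the number of these sets is
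\[
\binom{|F_i|}{r}+(d+2-\nu_i)a_i=s_r(\nu_i)+(d+1-\nu_i)a_i=c_i+3a_i.
\]
So $a+b\ge3a+\sum_ic_i$, which completes (1).

In $N$, the set $G_i=E\setminus F_i$ has rank $|G_i|-2=d-\nu_i$. A set of nullity $2$ cannot have rank $0$ or $1$ when $M$ is reduced, which proves (2). Finally $|G_i\cup G_j|\ge d+3$, so this union spans $N$. By submodularity, $G_i\cap G_j$ has rank at most $d-\nu_i-\nu_j$. Since $N$ is loopless, (3) follows.
\end{proof}

Our running example is the graphic matroid of $K_{3,3}$, with $r=5$ and $d=4$. It is $2$-paving but not paving. The flats $F_i$ are the nine $4$-cycles, each with $\nu_i=a_i=1$ and $c_i=2$. The $h$-vector is $(1,4,10,20,26,20)$, so $a=9$ and $b=36$.

\section{The main result}

By \eqref{eq:h}, we must discard $a$ monomials of degree $r-1$ and then choose $h_r$ monomials of degree $r$. We first give a condition on the discarded set under which Lemma~\ref{lem:bc} supplies enough monomials of degree $r$. Then we find a set that meets this condition and has a small shadow.

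Put $D=d-2$, and name the $d$ variables $y,z,x_1,\dots,x_D$.

\begin{definition}
A set $J$ of monomials of degree $r-1$ is \newword{removable} if
\begin{enumerate}
\item the exponent of $y$ is even in every member of $J$, and
\item for each monomial $v$ of degree $r-2$, there is a variable $w\ne y$ with $vw\notin J$.
\end{enumerate}
\end{definition}

Subsets of removable sets are removable. Let $\Ev$ be the set of monomials of degree $r-1$ in which both $y$ and $z$ have even exponents. When $d\ge3$ this set is removable, because one of $vz$ and $vx_1$ has an odd exponent of $z$.

\begin{proposition}\label{prop:criterion}
Let $M$ be a $2$-paving matroid without coloops, with $r,d\ge2$. If there is a removable set $J$ with $|J|=a$ and $|\nabla J|\le b$, then the $h$-vector of $M$ is a pure O-sequence.
\end{proposition}

\begin{proof}
Let $T_0$ consist of the monomials $yf$, where $f\notin J$ has degree $r-1$ and an even exponent of $y$. The monomials with an even exponent of $y$ have generating function $(1-t)^{-d}(1+t)^{-1}$. So \eqref{eq:h} and Lemma~\ref{lem:bc} give
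\[
|T_0|=h_{r-1}-h_{r-2}+h_{r-3}-\cdots\le h_r.
\]
A member of $\nabla J$ with an odd exponent of $y$ lies in $yJ$, so $T_0$ is disjoint from $\nabla J$. Also $h_r=s_r(d)-b\le s_r(d)-|\nabla J|$. We can therefore enlarge $T_0$ to a set $T$ of exactly $h_r$ monomials of degree $r$, still disjoint from $\nabla J$.

Let $X$ consist of $T$ and all monomials of degree at most $r-1$ outside $J$. This is an order ideal with the degree counts \eqref{eq:h}. By the definition of removability, every monomial of degree at most $r-2$ divides a member of $X$ of degree $r-1$. Now let $f\in X$ have degree $r-1$. If its exponent of $y$ is even, then $yf\in T_0$. Otherwise write $f=yv$, and choose $w\ne y$ with $vw\notin J$. Then $fw=y\cdot vw\in T_0$. Hence $X$ is pure.
\end{proof}

Next we show that $\Ev$ has room for $a$ monomials. Since $|\Ev|$ is the coefficient of $t^{r-1}$ in $(1-t)^{-d}(1+t)^{-2}$, equation \eqref{eq:h} gives
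\begin{equation}\label{eq:room}
Q_N'(0)=|\Ev|-a
\end{equation}
for every $2$-paving matroid with $d\ge2$. When $r=0$, all three terms vanish.

\begin{lemma}\label{lem:room}
If $M$ is a reduced $2$-paving matroid with $d\ge3$, then $a\le|\Ev|$. Equivalently,
\[
h_{r-1}-2h_{r-2}+3h_{r-3}-\cdots\ge0.
\]
\end{lemma}

\begin{proof}
First let $d=3$. Then $|\Ev|=\binom{\lfloor n/2\rfloor}{2}$, and $a$ counts the rank $2$ flats of $N$ with four elements. Suppose that $N$ has $p$ parallel classes of size two and $q$ of size one, and put $\ell=\lfloor q/2\rfloor$. At most $\binom p2$ of these flats contain two classes of size two, and at most $p\ell$ contain exactly one. Each of the others uses six pairs of singleton classes, so their number is at most
\[
\left\lfloor\frac{q(q-1)}{12}\right\rfloor\le\left\lfloor\frac{\ell(2\ell+1)}6\right\rfloor\le\binom\ell2.
\]
The last step is an equality for $\ell\le3$, and it holds without rounding for $\ell\ge4$. Altogether $a\le\binom{p+\ell}2=|\Ev|$.

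Now let $d\ge4$ and use induction on $n$. We choose $G$ so that every factor in \eqref{eq:conv} has nonnegative constant and linear coefficients. This gives $Q_N'(0)\ge0$. The constant coefficients are nonnegative by Lemma~\ref{lem:bc}. By \eqref{eq:nullity}, a rank $2$ flat of $N$ has at most four elements.

Suppose that none has four elements, and let $G$ be any parallel class. Then $Q_{N|G}$ is $1$ or $u$. Neither $N\setminus G$ nor $N/G$ has three parallel elements, and both have rank at least $3$. So the induction hypothesis applies to each $N_Y$.

Suppose instead that $G$ is a rank $2$ flat with four elements. If $Y$ is a parallel class in $G$, then $Q_{N|Y}$ is $1$ or $u$. The polynomial $Q_{N|G}$ is $u^2$, $u^2+1$ or $u^2+2$, according as $G$ has two, three or four parallel classes. It remains to check the matroids $N_Y$.
\begin{itemize}
\item For $Y=\emptyset$, the induction hypothesis applies to $N_Y=N\setminus G$.
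\item Let $Y$ be a parallel class. Three parallel elements of $N_Y$ would form, together with $G$, a set of seven elements of rank $3<d$. This contradicts \eqref{eq:nullity}. Since $N_Y$ has rank $d-1\ge3$, the induction hypothesis applies again.
\item For $Y=G$, the matroid $N_Y=N/G$ is uniform of rank $d-2\ge2$. Its dual has $a=0$, so $Q_{N_Y}'(0)\ge0$ by \eqref{eq:room}.\qedhere
\end{itemize}
\end{proof}

For $K_{3,3}$ we have $|\Ev|=14$, and indeed $26-2\cdot20+3\cdot10-4\cdot4+5=14-9$. Equality holds in the lemma for $K_{2,4}$, whose $h$-vector is $(1,3,6,10,9,3)$.

We now control the shadow. In corank $4$ this requires a small change to the set $\Ev$.

\begin{proposition}\label{prop:exists}
Let $M$ be a reduced $2$-paving matroid with $r\ge5$ and $d\ge3$. Then there is a removable set $J$ with $|J|=a$ and $|\nabla J|\le b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flats}(1), it is enough to achieve $|\nabla J|\le2a+\sum_ic_i$.

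\medskip
\emph{Corank $3$.} Here $\nu_i=a_i=c_i=1$ for all $i$. By Lemma~\ref{lem:room} there is a set $J\subseteq\Ev$ of size $a$, and any such set has $|\nabla J|\le3a$.

\medskip
\emph{Corank $4$.} Here either $\nu_i=1$ and $a_i=1$, or $\nu_i=2$ and $a_i=r$. In both cases $c_i=a_i+1$, so we need $|\nabla J|\le3a+m$.

For $e\ge0$ we define a list $P_e$ of monomials of degree $e$ in $z,x_1,x_2$. For $0\le j\le e/2$, let row $j$ consist of the monomials in which $z$ has exponent $2j$. Put $w_j=x_1$ for even $j$ and $w_j=x_2$ for odd $j$. List the rows in order, and list row $j$ by increasing exponent of $w_j$. Finally, in every row but the last, replace the final monomial $z^{2j}w_j^{e-2j}$ by $z^{2j+1}w_j^{e-2j-1}$.

The list $P_e$ has $\lfloor(e+2)^2/4\rfloor$ members, and any two consecutive members have a common multiple of degree $e+1$. No monomial $v$ has all of $vz,vx_1,vx_2$ in $P_e$. Indeed, if the exponent of $z$ in $v$ is odd, then at most one of $vx_1,vx_2$ is in the list. If it is $2j$ and $vz\in P_e$, then $vw_j$ is the monomial that was replaced.

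It follows that the members of the lists $P_{r-1},\,y^2P_{r-3},\,y^4P_{r-5},\dots$ form a removable set of size $|\Ev|$. Concatenate these lists, and let $J$ consist of the first $a$ members, which exist by Lemma~\ref{lem:room}. The first monomial of each list adds at most four monomials to the shadow, and every later one adds at most three. So it suffices to show that $J$ meets at most $m$ of the lists.

Let $L$ be the number of indices with $\nu_i=2$, so that $a=Lr+(m-L)$. We claim that the first $Lr$ members lie in at most $L$ lists. For $L\le1$ this follows from $|P_{r-1}|\ge r$. For $L\ge2$, Lemma~\ref{lem:flats}(3) gives $L$ disjoint sets of size four, so $4L\le n=r+4$. Hence
\[
Lr\le \frac{r(r+4)}4\le\frac{r^2}2\le|P_{r-1}|+|P_{r-3}|,
\]
which proves the claim. The remaining $m-L$ members meet at most $m-L$ further lists.

\medskip
\emph{Corank at least $5$.} Now $D\ge3$. Write $s_e=s_e(D)$, and let $\nabla_x$ denote the shadow with respect to $x_1,\dots,x_D$ only. Since $|\nabla J|\le2|J|+|\nabla_xJ|$, it suffices to find $J\subseteq\Ev$ of size $a$ with $|\nabla_xJ|\le\sum_ic_i$.

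Let $B_i$ be the set of monomials of degree $r-1$ in $x_1,\dots,x_{\nu_i}$. This makes sense by Lemma~\ref{lem:flats}(2), and we have $|B_i|=a_i$ and $|\nabla_xB_i|=c_i$. If $a\le s_{r-1}$, then Lemma~\ref{lem:macaulay} provides $J$ using the variables $x_1,\dots,x_D$ alone. So assume that $a>s_{r-1}$, which forces $m\ge2$.

Partition $\Ev$ into \newword{blocks} according to the exponents $(2i,2j)$ of $y$ and $z$. Call $e=r-1-2i-2j$ the degree of the block. A block of degree $e$ has $s_e$ members, and its shadow under $\nabla_x$ has $s_{e+1}$ members. Order the blocks by decreasing degree. By Lemma~\ref{lem:room} we can write
\[
a=s_{r-1}+s_{e_1}+\dots+s_{e_p}+q,
\]
where $r-1,e_1,\dots,e_p$ are the degrees of the first $p+1$ blocks, and $q\ge0$ is either zero or smaller than the size of the next block.

Since $q\le a-a_1$, there are lex segments $A_i\subseteq B_i$, for $2\le i\le m$, of total size $q$. Let $J$ consist of the first $p+1$ blocks and $q$ members of the next one, chosen by applying Lemma~\ref{lem:macaulay} to the sets $A_i$. Then
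\begin{equation}\label{eq:one}
|\nabla_xJ|\le s_r+\sum_{j=1}^ps_{e_j+1}+\sum_{i\ge2}|\nabla_xA_i|.
\end{equation}

We bound the first and last terms. A monomial of degree $r$ in $x_1,\dots,x_D$ outside $\nabla_xB_1$ has degree at least two in the variables after $x_{\nu_1}$. So it equals $fx_j$ with $f\notin B_1$ and $j>\nu_1$, and therefore
\begin{equation}\label{eq:two}
s_r\le c_1+(D-\nu_1)(s_{r-1}-a_1).
\end{equation}
For $i\ge2$, the products $fx_j$ with $f\in B_i\setminus A_i$ and $\nu_i\le j\le D$ are distinct members of $\nabla_xB_i$. None of them lies in $\nabla_xA_i$. This is clear for $j>\nu_i$. For $j=\nu_i$ it holds because $f$ is the lexicographically largest divisor of $fx_j$ of degree $r-1$. Put $\lambda=D+1-\nu_2$. Then $|\nabla_xA_i|\le c_i-\lambda(a_i-|A_i|)$, and summing gives
\begin{equation}\label{eq:three}
\sum_{i\ge2}|\nabla_xA_i|\le\sum_{i\ge2}c_i-\lambda\Big(s_{r-1}-a_1+\sum_{j=1}^ps_{e_j}\Big).
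\end{equation}
Since $\lambda\ge D-\nu_1+1$, inequalities \eqref{eq:one}--\eqref{eq:three} yield
\begin{equation}\label{eq:slack}
\sum_ic_i-|\nabla_xJ|\ge(s_{r-1}-a_1)+\sum_{j=1}^p\sigma(e_j),
\qquad \sigma(e)=\lambda s_e-s_{e+1}=s_e\Big(\lambda-\frac{D+e}{e+1}\Big).
\end{equation}

It remains to show that this lower bound is nonnegative. Lemma~\ref{lem:flats}(3) gives $2\nu_2\le D+2$, so $\lambda\ge\lceil D/2\rceil\ge(D+2)/3$. Hence $\sigma(e)\ge0$ for $e\ge2$, while $\sigma(0)$ and $\sigma(1)$ are at least $-D/2$. There are $\lfloor(r+1)/2\rfloor$ blocks of degree at most $1$.

If $\nu_1<D$, then no multiple of $x_D$ lies in $B_1$. Using $r\ge5$, we get
\[
s_{r-1}-a_1\ge s_{r-2}\ge(r-2)(D-1)\ge\frac{r+1}2\cdot\frac D2,
\]
which makes up for all the negative terms in \eqref{eq:slack}.

If $\nu_1=D$, then $\nu_2\le2$ by Lemma~\ref{lem:flats}(3), so $\lambda\ge D-1$. Now $\sigma(0)\ge-1$, $\sigma(1)\ge0$ and $\sigma(2)\ge2$. A negative term can occur only if some $e_j$ is $0$. In that case $r=2k+1$ with $k\ge2$, and all $k$ blocks of degree $2$ appear in the sum. They contribute at least $2k$, and the blocks of degree $0$ contribute at least $-(k+1)$. So the bound is again nonnegative.
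\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$. Deleting a coloop does not change $h_M(t)$, so we may assume that $N$ is loopless. The case $d\le1$ is immediate, the case $d=2$ is proved in \cite{DKK}, and the case $r\le4$ is proved in \cite{HSZ,KS}. So let $r\ge5$ and $d\ge3$. If $M$ is reduced, Propositions~\ref{prop:criterion} and~\ref{prop:exists} finish the proof.

Otherwise, by \eqref{eq:nullity}, the matroid $N$ has a parallel class $G$ with exactly three elements, and $N/G$ is uniform. Since $h_M(t)=t^rQ_N(1+1/t)$, equation \eqref{eq:conv} becomes
\[
h_M(t)=(1+t+t^2)\sum_{k=0}^{r-2}s_k(d-1)t^k+t^3h_{M/G}(t),
\]
where the last term is absent if $E\setminus G$ does not span $N$. If it is absent, put $X'=\emptyset$. If it is present, then $M/G$ is a $2$-paving matroid of rank $r-3$ and corank $d$ without coloops. By induction and Lemma~\ref{lem:bc}, its $h$-vector counts a pure order ideal $X'$ of degree $r-3$ in at most $d$ variables. Let
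\[
X=\{y^iv: 0\le i\le2,\ \deg v\le r-2,\ y\nmid v\}\cup y^3X'.
\]
Every divisor of a member of $y^3X'$ lies in one of the two parts, so $X$ is an order ideal. Each member of $X$ divides a monomial of degree $r$ in its own part, so $X$ is pure. Its generating polynomial is $h_M(t)$.
\end{proof}

For $K_{3,3}$, the construction discards exactly the nine members of $P_4$:
\[
x_2^4,\quad x_1x_2^3,\quad x_1^2x_2^2,\quad x_1^3x_2,\quad zx_1^3,\quad z^2x_1^2,\quad z^2x_1x_2,\quad z^3x_2,\quad z^4.
\]
Their shadow contains at most $28$ of the $56$ monomials of degree $5$. The set $T_0$ has $26-20+10-4+1=13$ members and avoids this shadow. Adding any seven further monomials of degree $5$ outside the shadow gives a pure order ideal with degree counts $(1,4,10,20,26,20)$.

\end{document}
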